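\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\kk}{\Bbbk}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bim}{{\sa\text{-}\mathtt{bimod}}}
\newcommand{\DGAlg}{\mathrm{DGAlg}}
\newcommand{\Lift}{\mathfrak{Lift}}
\newcommand{\deform}{\mathsf{deform}}
\newcommand{\ev}{\mathrm{ev}}

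\begin{document}

\centerline{\Large\bf A Short Proof of Deformation Formality}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Bezrukavnikov and Ginzburg proved that an infinite order formal deformation of an associative algebra $\sa$, over a base with tangent space $T$, gives a canonical dg-algebra morphism $\Sym(T[-2])\to\RHom_\bim(\sa,\sa)$ lifting the deformation class. We prove their theorem by exponentiating a single derivation of the algebra of Hochschild cochains. The resulting formula involves only the first order part of the deformation. Thus the theorem holds for all first order deformations, including the obstructed ones.
\end{abstract}

\section{Main result}

\subsection{}\label{setting}
Throughout, the ground field $\kk$ has characteristic zero, and unadorned $\otimes$ and $\Hom$ are taken over $\kk$. Algebras are associative and unital. We use the Koszul sign rule, and $[-,-]$ denotes the super-commutator.

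Fix an algebra $\sa$. Let $\cO$ be a formally smooth complete local algebra with maximal ideal $\fm$, residue field $\kk$ and finite dimensional tangent space $T=(\fm/\fm^2)^*$. An \emph{infinite order formal deformation} of $\sa$ is a complete $\cO$-algebra $A$, with every $A/\fm^rA$ free over $\cO/\fm^r$, together with an isomorphism $\psi:\sa\to A/\fm A$. After a choice of splitting $A/\fm^2A\cong\sa\oplus(\sa\otimes T^*)$, the product takes the form $a\star a'=aa'+\beta(a,a')$. By Gerstenhaber \cite{G2}, $\beta$ is a Hochschild cocycle, and its class
\[
\deform(A,\psi)\in\Hom\bigl(T,\Ext^2_\bim(\sa,\sa)\bigr)
\]
depends only on the equivalence class of the first order deformation $A/\fm^2A$. The Yoneda algebra of $\sa$ is graded commutative \cite{G1}, so this class extends to a graded algebra map
\begin{equation}\label{deform}
\deform:\ \Sym(T[-2])\to\Ext^\bullet_\bim(\sa,\sa).
\end{equation}

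Let $\DGAlg$ be the category of dg-algebras with quasi-isomorphisms inverted. We regard $\Sym(T[-2])$ as an object of $\DGAlg$ with zero differential. The object $\RHom_\bim(\sa,\sa)$ is the endomorphism dg-algebra of a projective bimodule resolution of $\sa$. The following is \cite[Theorem 1.2.3]{BG}.

\begin{theorem}[Deformation formality]\label{BGthm}
An infinite order formal deformation $(A,\psi)$ of $\sa$ determines a canonical morphism $\Sym(T[-2])\to\RHom_\bim(\sa,\sa)$ in $\DGAlg$ which induces the map \eqref{deform} on cohomology.
\end{theorem}

\subsection{}
We prove a stronger statement, in which the deformation does not appear.

\begin{theorem}\label{main}
Let $T$ be a finite dimensional vector space. Every linear map $\kappa:T\to\Ext^2_\bim(\sa,\sa)$ determines a canonical morphism in $\DGAlg$
\[
\Lift(\kappa):\ \Sym(T[-2])\to\RHom_\bim(\sa,\sa),
\]
which induces on cohomology the algebra map extending $\kappa$. Here `canonical' means that $\Lift(\kappa)$ depends on no auxiliary choice and is natural with respect to linear maps $T'\to T$ and isomorphisms of the algebra $\sa$.
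\end{theorem}

Theorem \ref{BGthm} is the case $\kappa=\deform(A,\psi)$.

The idea is as follows. A morphism out of $\Sym(T[-2])$ can be specified by a Maurer--Cartan element with coefficients in the exterior algebra on $T^*[1]$. With these coefficients, a family of Hochschild $2$-cocycles becomes one nilpotent $1$-cocycle, that is, an infinitesimal $A_\infty$-automorphism of $\sa$. Its exponential, minus the identity, is the Maurer--Cartan element that we need.

The proof in \cite{BG} replaces $\sa$ by a dg-algebra resolution built from $A$ and constructs a functor from dg-modules over the exterior algebra to dg-bimodules. It then identifies the induced map by comparing exact triangles, and shows that the result is independent of the resolution. Another approach is Lurie's Koszul duality for $E_2$-algebras, see \cite{Lu}, \cite{BKP}, which yields more structure and needs heavier foundations. Both use the deformation to all orders. The authors of \cite{BG} ask, in effect, how their theorem is related to Gerstenhaber's circle product. We will see that it follows from two elementary properties of that product.

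Our ingredients have the following sources. Lemma \ref{ins} is due to Gerstenhaber \cite{G1}. Gugenheim and May \cite{GM} built Maurer--Cartan elements over an exterior algebra out of iterated $\cup_1$-products; see also \cite{Fr}. Their construction depends on an ordered set of cocycles, and up to sign conventions formula \eqref{explicit} below is its average over all orderings. The series in Proposition \ref{key} is the pre-Lie exponential of \cite{AG}, \cite{DSV}. Opper \cite{Op} used it to integrate degree one Hochschild classes, and proved that cohomologous cocycles give homotopic Maurer--Cartan elements. Proposition \ref{key} and the homotopy in \S\ref{implies} are versions of these facts with nilpotent coefficients. What appears to be new is the observation that, with exterior coefficients, they prove Theorem \ref{BGthm} and make its infinite order hypothesis unnecessary.

\smallskip\noindent\emph{Remark.}\enspace
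Theorem \ref{BGthm} asserts that there is a canonical lift, and this is what we prove. We use no result of \cite{BG}, and we do not compare our lift with the particular morphism constructed there.

\section{Generalities}

\subsection{Reminder on Hochschild cochains.}\label{cochains}
Let $C=\bigoplus_{p\ge0}C^p$, where $C^p=\Hom(\sa^{\otimes p},\sa)$. This is a dg-algebra. For $f\in C^p$ and $g\in C^q$, the product and the differential are
\begin{align*}
(fg)(a_1,\dots,a_{p+q})={}&f(a_1,\dots,a_p)\,g(a_{p+1},\dots,a_{p+q}),\\
(\delta f)(a_1,\dots,a_{p+1})={}&a_1f(a_2,\dots,a_{p+1})+\sum_{i=1}^p(-1)^if(a_1,\dots,a_ia_{i+1},\dots,a_{p+1})\\
&+(-1)^{p+1}f(a_1,\dots,a_p)\,a_{p+1}.
\end{align*}

It is classical that $C$ represents $\RHom_\bim(\sa,\sa)$ in $\DGAlg$; we recall the identification. Let $P$ be the bar resolution, $P^{-r}=\sa\otimes\sa^{\otimes r}\otimes\sa$. We write its differential as $d=\sum_{i=0}^r(-1)^{r-i}d_i$, where $d_i$ multiplies the factors $a_i$ and $a_{i+1}$ of $a_0\otimes\dots\otimes a_{r+1}$. A cochain $f\in C^p$ acts on $P^{-r}$ by zero if $r<p$, and otherwise by
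\[
\widehat f(a_0\otimes\dots\otimes a_{r+1})=a_0\otimes\dots\otimes a_{r-p}\otimes f(a_{r-p+1},\dots,a_r)\,a_{r+1}.
\]
Then $\widehat{fg}=\widehat f\,\widehat g$ and $[d,\widehat f\,]=\widehat{\delta f}$. The dg-algebra map $f\mapsto\widehat f$ is a section of the quasi-isomorphism $\End_\bim(P)\to\Hom_\bim(P,\sa)=C$, hence is itself a quasi-isomorphism.

\subsection{Insertion operators.}\label{insertion}
For $f\in C^p$ and $g\in C^q$, let $f\circ_ig$ be the cochain obtained by substituting $g$ into the $i$-th argument of $f$. We view Gerstenhaber's circle product as an operator $D_g$ on $C$, of degree $q-1$:
\[
D_gf=f\circ g=\sum_{i=1}^p(-1)^{(i-1)(q-1)}f\circ_ig.
\]
Let $\pi\in C^1$ be the identity map of $\sa$. Its square $m=\pi^2\in C^2$ is the multiplication of $\sa$. Put $\partial=-D_m$. Thus $\partial f$ is the middle sum in the formula for $\delta f$, and we have
\begin{equation}\label{split}
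\delta=\partial+[\pi,-],\qquad \partial\pi+\pi^2=0.
\end{equation}

\begin{lemma}\label{ins}
For any $g\in C^q$:

{\sf(i)} $D_g$ is a super-derivation of the algebra $C$, and $D_g\pi=g$;

{\sf(ii)} $[\partial,D_g]=D_{\delta g}$.
\end{lemma}

\begin{proof}
(i) Let $f\in C^p$. An argument of a product $ff'$ belongs either to $f$ or to $f'$, and in the second case its position is shifted by $p$. Hence $D_g(ff')=(D_gf)f'+(-1)^{p(q-1)}f\,D_gf'$. The equality $D_g\pi=g$ is clear.

(ii) Expand $[D_m,D_g]f=D_mD_gf-(-1)^{q-1}D_gD_mf$. A term in which $m$ and $g$ occupy two different arguments of $f$ occurs once in $D_mD_gf$ and once in $D_gD_mf$, with signs differing by $(-1)^{q-1}$. These terms cancel. In the remaining terms one of $m,g$ is substituted into the other, and they add up to $D_hf$, where $h=D_mg-(-1)^{q-1}D_gm$. By (i),
\[
(-1)^{q-1}D_gm=(-1)^{q-1}g\pi+\pi g=[\pi,g].
\]
So $h=-\partial g-[\pi,g]=-\delta g$, and $[\partial,D_g]=-D_h=D_{\delta g}$.
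\end{proof}

\subsection{Koszul duality.}\label{koszul}
Let $\Lambda=\wedge^\bullet(T^*[1])$ be the exterior algebra on $T^*$ placed in degree $-1$, with zero differential and augmentation ideal $\Lambda_{<0}$. Let $u_1,\dots,u_n\in T$ and $\xi_1,\dots,\xi_n\in T^*$ be dual bases. For $I=\{i_1<\dots<i_p\}$ put $\xi_I=\xi_{i_1}\cdots\xi_{i_p}$.

Given a dg-algebra $(E,d)$, by a \emph{Maurer--Cartan element} over $E$ we mean an element $\tau\in\Lambda_{<0}\otimes E$ of total degree $1$ such that $d\tau+\tau^2=0$.

Let $F$ be the cobar construction of the coalgebra $\Lambda^*$. It is the free associative algebra on generators $x_I$ of degree $|I|+1$, for $\emptyset\ne I\subset\{1,\dots,n\}$, with the unique differential for which $\sum\xi_I\otimes x_I$ is a Maurer--Cartan element. Thus dg-algebra morphisms $f:F\to E$ correspond bijectively to Maurer--Cartan elements over $E$, via
\begin{equation}\label{univ}
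f\longmapsto\sum_I\xi_I\otimes f(x_I).
\end{equation}
This universal property shows that $F$ is independent of the basis and functorial in $T$. The generators $x_i=x_{\{i\}}$ are cocycles.

The element $\sum\xi_i\otimes u_i$ of the super-commutative algebra $\Lambda\otimes\Sym(T[-2])$ is odd, so its square is zero. It therefore defines a dg-algebra morphism, natural in $T$,
\[
\rho:\ F\to\Sym(T[-2]),\qquad x_i\mapsto u_i,\qquad x_I\mapsto0\ \text{ for }|I|>1.
\]
We use one standard fact: \emph{$\rho$ is a quasi-isomorphism}. This is the Koszul property of the symmetric algebra, see \cite{Pr} or \cite[\S3.4]{LV}.

\section{Proofs}

\subsection{}
Let $(K,d_K)$ be a super-commutative dg-algebra. On $K\otimes C$ we keep the notation $\pi$, $\delta$, $\partial$ for $1\otimes\pi$, $\,d_K\otimes1+1\otimes\delta$ and $d_K\otimes1+1\otimes\partial$, respectively. For $b=\sum\lambda_j\otimes g_j\in K\otimes C$, put $D_b=\sum\lambda_j\otimes D_{g_j}$, where $\lambda_j$ acts on $K$ by left multiplication.

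The identities \eqref{split} and Lemma \ref{ins} remain valid in $K\otimes C$. For Lemma \ref{ins}(i) this holds because $K$ is super-commutative. For Lemma \ref{ins}(ii) we compute
\[
[\partial,\lambda\otimes D_g]=d_K\lambda\otimes D_g+(-1)^{|\lambda|}\lambda\otimes D_{\delta g}=D_{\delta(\lambda\otimes g)}.
\]

\begin{prop}\label{key}
Let $J\subset K$ be a nilpotent dg-ideal and $b\in J\otimes C$ a cocycle of degree $1$. Then the element
\[
\tau(b)=\exp(D_b)\pi-\pi=b+\tfrac1{2!}D_bb+\tfrac1{3!}D_b^2b+\cdots\ \in\ J\otimes C
\]
satisfies $\delta\tau(b)+\tau(b)^2=0$.
\end{prop}

\begin{proof}
The operator $D_b$ is a derivation of degree $0$. It maps $J^r\otimes C$ to $J^{r+1}\otimes C$, so it is nilpotent. It commutes with $\partial$, since $[\partial,D_b]=D_{\delta b}=0$. Hence $\exp(D_b)$ is an algebra automorphism that commutes with $\partial$. Apply it to the equation $\partial\pi+\pi^2=0$. Writing $\tau=\tau(b)$ and using \eqref{split}, we get
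\[
0=\partial(\pi+\tau)+(\pi+\tau)^2=\partial\tau+[\pi,\tau]+\tau^2=\delta\tau+\tau^2.\qedhere
\]
\end{proof}

It is clear from the formula that $\tau(b)\equiv b$ modulo $J^2\otimes C$, and that $b\mapsto\tau(b)$ commutes with morphisms of pairs $(K,J)$.

\subsection{Proposition \ref{key} implies Theorem \ref{main}.}\label{implies}
Choose a linear map $\beta:T\to C^2$ such that each $\beta(u)$ is a cocycle in the class $\kappa(u)$. Then
\[
b=\sum_i\xi_i\otimes\beta(u_i)\in\Lambda_{<0}\otimes C
\]
is a cocycle of degree $1$, independent of the basis. By Proposition \ref{key} for the pair $(\Lambda,\Lambda_{<0})$, $\tau(b)$ is a Maurer--Cartan element over $C$. Let $f_\beta:F\to C$ be the corresponding dg-algebra morphism. We define $\Lift(\kappa)=f_\beta\,\rho^{-1}$, that is, the morphism in $\DGAlg$ given by
\[
\Sym(T[-2])\ \xleftarrow[\ \sim\ ]{\ \rho\ }\ F\ \xrightarrow{\ f_\beta\ }\ C.
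\]
Since $\tau(b)\equiv b$ modulo $(\Lambda_{<0})^2\otimes C$, we have $f_\beta(x_i)=\beta(u_i)$. Also $\rho(x_i)=u_i$. So the algebra map induced by $\Lift(\kappa)$ on cohomology sends $u_i$ to $\kappa(u_i)$, as required.

The only choice made was that of $\beta$. Let $\beta'$ be another choice, with associated cocycle $b'$. Then $b'-b=\delta c$ for some $c\in T^*[1]\otimes C^1$. Let $\Omega=\kk[z,dz]$ be the algebra of polynomial forms on the line, with $z$ in degree $0$. Apply Proposition \ref{key} to
\[
K=\Lambda\otimes\Omega,\qquad J=\Lambda_{<0}\otimes\Omega,\qquad \widetilde b=b+\delta(zc).
\]
The result $\tau(\widetilde b)$ is a Maurer--Cartan element over $\Omega\otimes C$, so it defines a morphism $\widetilde f:F\to\Omega\otimes C$. For $s=0,1$, let $\ev_s:\Omega\otimes C\to C$ be the dg-algebra map given by $z\mapsto s$, $dz\mapsto0$. These maps take $\widetilde b$ to $b$ and to $b'$, respectively. Therefore
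\[
\ev_0\,\widetilde f=f_\beta,\qquad \ev_1\,\widetilde f=f_{\beta'}.
\]
Both $\ev_0$ and $\ev_1$ are left inverses of the inclusion $C\to\Omega\otimes C$, which is a quasi-isomorphism because $H^\bullet(\Omega)=\kk$. Hence $\ev_0=\ev_1$ in $\DGAlg$, and so $f_\beta=f_{\beta'}$ in $\DGAlg$. Thus $\Lift(\kappa)$ depends only on $\kappa$.

Finally, let $\ell:T'\to T$ be a linear map, and represent $\kappa\ell$ by $\beta\ell$. The algebra map $\Lambda\to\wedge^\bullet(T'^*[1])$ induced by $\ell^*$ takes the cocycle associated with $\beta$ to the one associated with $\beta\ell$, and it commutes with $\tau(-)$. Since $F$ and $\rho$ are natural in $T$, we get $\Lift(\kappa\ell)=\Lift(\kappa)\Sym(\ell)$. Every step also commutes with isomorphisms of the algebra $\sa$. This proves Theorem \ref{main}, and hence Theorem \ref{BGthm}.\qed

\medskip\noindent\emph{Remark.}\enspace
Put $\beta_i=\beta(u_i)$. Expanding the exponential, we find for $I=\{i_1<\dots<i_p\}$ that
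\begin{equation}\label{explicit}
f_\beta(x_I)=\frac1{p!}\sum_{\sigma\in S_p}\sgn(\sigma)\,
\bigl(\cdots(\beta_{i_{\sigma(1)}}\circ\beta_{i_{\sigma(2)}})\circ\cdots\bigr)\circ\beta_{i_{\sigma(p)}}.
\end{equation}
For $p=2$ this is $\frac12(\beta_i\circ\beta_j-\beta_j\circ\beta_i)$, the antisymmetrized form of Gerstenhaber's homotopy between the cup products $\beta_i\beta_j$ and $\beta_j\beta_i$.

{\footnotesize
\begin{thebibliography}{BKP}

\bibitem[AG]{AG} A. Agrachev, R. Gamkrelidze, \emph{Chronological algebras and nonstationary vector fields}. J. Soviet Math. \textbf{17} (1981), 1650--1675.

\bibitem[BG]{BG} R. Bezrukavnikov, V. Ginzburg, \emph{On deformations of associative algebras}. Ann. of Math. \textbf{166} (2007), 533--548.

\bibitem[BKP]{BKP} A. Blanc, L. Katzarkov, P. Pandit, \emph{Generators in formal deformations of categories}. arXiv:1705.00655.

\bibitem[DSV]{DSV} V. Dotsenko, S. Shadrin, B. Vallette, \emph{Pre-Lie deformation theory}. arXiv:1502.03280.

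\bibitem[Fr]{Fr} M. Franz, \emph{Koszul duality and equivariant cohomology for tori}. arXiv:math/0301083.

\bibitem[G1]{G1} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}. Ann. of Math. \textbf{78} (1963), 267--288.

\bibitem[G2]{G2} M. Gerstenhaber, \emph{On the deformation of rings and algebras}. Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem[GM]{GM} V.\,K.\,A.\,M. Gugenheim, J.\,P. May, \emph{On the theory and applications of differential torsion products}. Mem. Amer. Math. Soc. \textbf{142} (1974).

\bibitem[LV]{LV} J.-L. Loday, B. Vallette, \emph{Algebraic Operads}. Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem[Lu]{Lu} J. Lurie, \emph{Derived algebraic geometry X: Formal moduli problems}. Preprint, 2011.

\bibitem[Op]{Op} S. Opper, \emph{Integration of Hochschild cohomology, derived Picard groups and uniqueness of lifts}. arXiv:2405.14448.

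\bibitem[Pr]{Pr} S. Priddy, \emph{Koszul resolutions}. Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\end{thebibliography}}

\end{document}
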